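\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}

\newcommand{\define}[1]{\textit{#1}}
\newcommand{\folner}{F\o{}lner}
\renewcommand{\epsilon}{\varepsilon}
\newcommand{\intd}{\,\mathrm{d}}
\newcommand{\haar}{\mathrm{m}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ind}[1]{\mathbf{1}_{#1}}
\newcommand{\energy}{\mathcal{E}}
\DeclareMathOperator{\mean}{M}
\DeclareMathOperator{\lp}{L}
\DeclareMathOperator{\inc}{I}
\DeclareMathOperator{\dec}{D}
\DeclareMathOperator{\fp}{FP}
\DeclareMathOperator{\fpi}{FPI}
\DeclareMathOperator{\fpd}{FPD}

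\begin{document}

\title[Two-sided finite products sets in measurable sets]{Two-Sided Finite Products Sets in Measurable Subsets of Amenable Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the locally compact, second countable, amenable groups in which a two-sided density version of Hindman's theorem holds.
If the group is minimally almost periodic, then every measurable set of positive density contains a two-sided finite products set; the thickening by a neighborhood of the identity required in earlier work is unnecessary.
Up to a shift, the same is true exactly when the group has a cocompact, normal, minimally almost periodic subgroup.
For thickened sets it is true exactly when the von Neumann kernel is cocompact, which answers a question of Bergelson, Christopherson, Robertson and Zorin-Kranich.
The group of rigid motions of the plane satisfies the last condition but not the one before it.
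\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Hindman's theorem \cite{Hin74} says that, whenever $\N$ is split into finitely many pieces, one piece contains all the finite sums of distinct terms of some infinite sequence.
It has no density version in $\N$, even if shifts are allowed: Straus constructed sets of density arbitrarily close to $1$ that contain no shift of such a set of sums (see \cite[Theorem~11.6]{Hin79}).
His construction depends on the characters of $\Z$.
In groups with few finite-dimensional representations density versions do exist, and the purpose of this paper is to say exactly which groups these are.

All groups below are locally compact, Hausdorff and second countable, and $\haar$ denotes Haar measure.
We begin with the configurations to be found.

\begin{definition}
Let $g_n$ be a sequence in a group $G$ that eventually leaves every compact set.
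For a finite set $\alpha=\{k_1<\dots<k_r\}\subset\N$ write $\inc_\alpha=g_{k_1}\cdots g_{k_r}$ and $\dec_\alpha=g_{k_r}\cdots g_{k_1}$, empty products being the identity.
The \define{increasing} and \define{decreasing finite products sets} $\fpi(g_n)$ and $\fpd(g_n)$ consist of the elements $\inc_\alpha$, respectively $\dec_\alpha$, with $\alpha$ non-empty.
The \define{two-sided finite products set} $\fp(g_n)$ consists of the elements $\inc_\alpha\dec_\beta$ with $\alpha,\beta$ disjoint and not both empty.
\end{definition}

Since $t\fp(g_n)=\fp(tg_nt^{-1})t$, and likewise for the one-sided sets, we can speak of \define{shifts} without naming a side.
We will compare two notions of size.

\begin{definition}
A sequence $\Phi$ of compact, non-null subsets of $G$ is a \define{two-sided \folner{} sequence} if $\haar(g\Phi_N\cap\Phi_N)/\haar(\Phi_N)$ and $\haar(\Phi_Ng\cap\Phi_N)/\haar(\Phi_N)$ tend to $1$ locally uniformly in $g$.
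The \define{upper} and \define{lower density} of a measurable set $E$ along $\Phi$ are the upper and lower limits of $\haar(E\cap\Phi_N)/\haar(\Phi_N)$.
We call $E$ \define{large} if it has positive upper density along some two-sided \folner{} sequence.
A set is \define{substantial} if it contains $UEU$ for some large set $E$ and some neighborhood $U$ of the identity.
\end{definition}

Two-sided \folner{} sequences exist precisely in the unimodular, amenable groups \cite[Section~2.2]{BCRZ}.

\begin{definition}
The \define{von Neumann kernel} $G_0$ of $G$ is the intersection of the kernels of its continuous, finite-dimensional, unitary representations.
The group is \define{WM}, or \define{minimally almost periodic}, if $G_0=G$.
It is \define{WM-by-compact} if it has a closed, normal, cocompact subgroup that is WM.
\end{definition}

Bergelson and Furstenberg \cite[Theorem~2.4]{BF09} found increasing finite products sets in the one-sided thickenings $UE$ of positive density sets in amenable WM groups.
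Bergelson, Christopherson, Robertson and Zorin-Kranich then proved the following for non-compact, amenable $G$.

\begin{theorem}[{\cite[Theorems~1.15, 1.16 and 1.18]{BCRZ}}]
\label{thm:known}
Let $S\subset G$ be substantial.
If $G$ is WM, then $S$ contains a two-sided finite products set.
If $G$ is WM-by-compact, then $S$ contains a shift of one.
If $G/G_0$ is compact, then $S$ contains a shift of an increasing finite products set.
\end{theorem}

They also constructed Straus sets whenever $G/G_0$ is not compact.
Two matters were left unsettled.
One is their question whether the last statement of Theorem~\ref{thm:known} has a two-sided version.
The other is the restriction to substantial sets, which was imposed because the Furstenberg correspondence principle fails for general measurable sets (see \cite[Section~3]{BCRZ}).
We settle both.
First, the restriction can be removed from the first two statements.

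\begin{theorem}
\label{thm:WM}
Let $G$ be a non-compact, amenable, WM group.
Then every large subset of $G$ contains a two-sided finite products set.
\end{theorem}

\begin{theorem}
\label{thm:WMbyCompact}
Let $G$ be a non-compact, amenable, WM-by-compact group.
Then every large subset of $G$ contains a shift of a two-sided finite products set.
\end{theorem}

Next, the question has a positive answer.

\begin{theorem}
\label{thm:cocompact}
Let $G$ be a non-compact, amenable group such that $G/G_0$ is compact.
Then every substantial subset of $G$ contains a shift of a two-sided finite products set.
\end{theorem}

One might expect that the thickening can be removed from Theorem~\ref{thm:cocompact} as well.
In fact it is needed, and on both sides, in every group not covered by Theorem~\ref{thm:WMbyCompact}.

\begin{theorem}
\label{thm:straus}
Let $G$ be a unimodular, amenable group that is not WM-by-compact.
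For every two-sided \folner{} sequence $\Phi$ and every $\epsilon>0$ there is a closed set $E$ with lower density at least $1-\epsilon$ along $\Phi$ such that, for every compact $C\subset G$, the set $EC$ contains no shift of a decreasing finite products set and the set $CE$ contains no shift of an increasing one.
\end{theorem}

The mechanism is visible in $\mathrm{SO}(2)\ltimes\R^2$, whose von Neumann kernel is $\R^2$ \cite[Example~2.17]{BCRZ}.
Inside any decreasing finite products set there is another whose generators have rotation parts tending rapidly to the identity.
Its translation parts then nearly form a finite sums set in $\R^2$, where Straus's construction applies.

These results turn the one-sided trichotomy of \cite[Theorem~1.19]{BCRZ} into the following two-sided classification, with four classes.

\begin{theorem}
\label{thm:classification}
A non-compact, unimodular, amenable group $G$ falls under exactly one of the following cases.
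\begin{enumerate}
\item $G$ is WM.
Every large set contains a two-sided finite products set.
\item $G_0$ is a proper, cocompact subgroup and is WM.
Every large set contains a shift of a two-sided finite products set, and the shift cannot be omitted.
\item $G_0$ is cocompact and is not WM.
Every substantial set contains a shift of a two-sided finite products set, and the shift cannot be omitted.
There are closed sets of lower density arbitrarily close to $1$ containing no shift of an increasing or decreasing finite products set.
\item $G_0$ is not cocompact.
There are substantial sets of lower density arbitrarily close to $1$ containing no shift of an increasing finite products set.
\end{enumerate}
\end{theorem}

The last case is due to \cite{BCRZ}, where the non-unimodular groups, all of which have $G/G_0$ non-compact, are also treated using left \folner{} sequences.
If $A(\N)<S(\N)$ are the groups of even and of all finitely supported permutations of $\N$, then
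\[
(\Z/2\Z)^{\N}\rtimes A(\N),\qquad (\Z/2\Z)^{\N}\rtimes S(\N),\qquad \mathrm{SO}(2)\ltimes\R^2,\qquad \R
\]
are examples of the four cases.
In a discrete group large sets are substantial and the third case does not occur, so what is new here concerns non-discrete groups.

The proofs use no correspondence principle.
We need many $g\in E$ for which $E\cap g^{-1}E\cap Eg^{-1}$ is large, which is a question about corners in $G\times G$.
For measure-preserving actions of amenable groups such questions were studied by Bergelson, McCutcheon and Zhang \cite{BMZ97} and by Chu and Zorin-Kranich \cite{CZ15}.
We instead follow the outline used by Austin \cite{Aus16} and Zorin-Kranich \cite{Zor15} for corners in finite quasirandom groups.
A weak regularity lemma in the sense of Frieze and Kannan \cite{FK99} splits off a structured part, and a box norm controls the error.
Positivity comes from the triangle removal lemma \cite{RS78}, as in Solymosi's proof of the corners theorem \cite{Sol03}.

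Three additions make this outline work in our setting.
We choose the \folner{} sequence extremally, in the spirit of Austin's sated extensions \cite{Aus10}; this avoids the doubling condition that the usual removal argument needs (see \cite[Section~1]{Zor15}).
We take weak$^*$ limits of correlation functions in $\lp^\infty(G)$, which suppresses the small-scale oscillation of $E$.
Lastly, for Theorem~\ref{thm:cocompact}, we average over small conjugations, which makes $G_0$ behave like a WM group.

Section~\ref{sec:prelim} collects background material and three lemmas on cosets, weak mixing and triangles.
Section~\ref{sec:corners} contains the analysis of corners.
We prove Theorems~\ref{thm:WM} and~\ref{thm:WMbyCompact} in Section~\ref{sec:WM} and Theorem~\ref{thm:cocompact} in Section~\ref{sec:cocompact}.
Section~\ref{sec:straus} gives the proofs of Theorems~\ref{thm:straus} and~\ref{thm:classification}.

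\section{Preliminaries}
\label{sec:prelim}

We write $\E_{x\in F}$ for the average over $F$ with respect to Haar measure.
We put $x^k=kxk^{-1}$, so that $(x^l)^k=x^{kl}$.
Every measurable set contains a Borel set that differs from it by a null set, so we only consider Borel sets and functions.

\subsection{The von Neumann kernel}

\begin{lemma}
\label{lem:kernel}
Let $G$ be a group.
\begin{enumerate}
\item If $G/G_0$ is compact, then $G$ and $G_0$ are unimodular, and conjugation by elements of $G$ preserves the Haar measure of $G_0$.
\item $G$ is WM-by-compact if and only if $G_0$ is cocompact and WM.
\item If $G$ is not WM-by-compact, then it has a closed, normal, cocompact subgroup $H$ such that $H/H_0$ is not compact.
\end{enumerate}
\end{lemma}
\begin{proof}
A continuous homomorphism $G\to(0,\infty)$ is trivial on $G_0$, because characters separate the points of $(0,\infty)$.
If $G/G_0$ is compact, it therefore has compact image and is trivial.
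Applying this to the modular function of $G$ and to the modulus of conjugation on $G_0$ gives (1).

Every WM subgroup lies in $G_0$.
By the Peter--Weyl theorem, every closed, normal, cocompact subgroup contains $G_0$.
This gives (2).

For (3), take $H=G$ if $G/G_0$ is not compact, and $H=G_0$ otherwise.
In the second case $H_0$ is normal in $G$.
If $H/H_0$ were compact, then $H_0$ would be cocompact in $G$ and so would contain $G_0=H$, making $G$ WM-by-compact.
\end{proof}

\subsection{\folner{} conditions}
Let $H$ be a unimodular, amenable group.
Fix a left \folner{} sequence $F_n$ of compact subsets of $H$, so that $\haar(gF_n\mathbin{\triangle}F_n)/\haar(F_n)\to0$ locally uniformly in $g$.

By a \define{Reiter sequence} we always mean a two-sided one: a sequence of probability densities $\Theta_M$ on $H$ such that $\|\Theta_M(a\,\cdot\,b)-\Theta_M\|_1\to0$ for all $a,b\in H$.
Normalized indicators of two-sided \folner{} sequences are examples.
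So are the laws of $px_nq^{-1}$, where $x_n\in H$ is arbitrary and $p,q$ are independent and uniform in $F_n$.
Automorphisms of $H$ carry Reiter sequences to Reiter sequences.
By dominated convergence, convolving $\Theta_M$ on either side with a fixed probability measure changes it by $o(1)$ in $\lp^1$.
If $H$ is not compact, then $\int_C\Theta_M\to0$ for every compact $C$.

A function $\phi:H\to[0,1]$ is \define{large} if $\limsup\int\phi\,\Theta_M>0$ for some Reiter sequence.
For indicator functions this agrees with the definition in the introduction, by \cite[Proposition~2.10]{BCRZ}.
The next lemma is a variant of one in \cite[Section~4]{BCRZ}.

\begin{lemma}
\label{lem:coset}
Let $H$ be a closed, normal, cocompact subgroup of a unimodular, amenable group $G$, and let $E\subset G$ be large.
Then $t^{-1}E\cap H$ is large in $H$ for some $t\in G$.
\end{lemma}
\begin{proof}
Take a Reiter sequence $\Theta$ in $G$ with $\int_E\Theta_M\to\delta>0$.
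With $F_n\subset H$ as above, put
\[
\theta_n(x)=\E_{p,q\in F_n}\ind{E}(pxq^{-1}),\qquad s_n(x)=\operatorname*{ess\,sup}_{h\in H}\theta_n(xh).
\]
Then $\int\theta_n\Theta_M\to\delta$ as $M\to\infty$.
The function $s_n$ is Borel and constant on cosets of $H$, and $\theta_n\le s_n$ almost everywhere.

Let $\rho$ be a probability density on $G$ that projects to the Haar measure of $G/H$.
The integral $\int s_n(gx)\rho(g)\intd g$ does not depend on $x$, so $\int s_n\Theta_M\to\int s_n\rho$.
Hence $\int s_n\rho\ge\delta$ for all $n$, and Fatou's lemma gives $t$ with $\limsup s_n(t)\ge\delta$.
Choose $x_n\in tH$ with $\limsup\theta_n(x_n)\ge\delta$.
The laws of $(t^{-1}pt)(t^{-1}x_n)q^{-1}$, for $p,q\in F_n$, form a Reiter sequence in $H$ that shows $t^{-1}E\cap H$ to be large.
\end{proof}

\subsection{Almost periodic functions and weak mixing}
A bounded continuous function is \define{almost periodic} if its right translates form a relatively compact set in the supremum norm.
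Almost periodic functions on $G$ are constant on $G_0$ \cite{vN34}.

We say that $\psi\in\lp^\infty(H)$ has \define{mean} $\mean\psi$ if $\int\psi\,\Theta_M\to\mean\psi$ for every Reiter sequence.
We call $\psi$ \define{asymptotically constant} if in addition $\mean|\psi-\mean\psi|^2=0$.
A \define{coefficient} is a matrix coefficient of a continuous unitary representation of $H$, of any dimension.
Equivalently, it is a finite linear combination of continuous, positive definite functions.
We use two classical facts.
\begin{enumerate}
\item[(F1)] If $\psi\in\lp^\infty(H)$ satisfies $\iint\psi(xy^{-1})\rho(x)\overline{\rho(y)}\intd x\intd y\ge0$ for all $\rho\in\lp^1(H)$, then $\psi$ agrees almost everywhere with a continuous, positive definite function \cite[Section~3.3]{Fol95}.
\item[(F2)] Every coefficient $\psi$ has a mean, which is non-negative if $\psi$ is positive definite.
Moreover $\psi=\psi_{\mathrm{ap}}+\psi_{\mathrm{w}}$, where $\psi_{\mathrm{ap}}$ is almost periodic and $\mean|\psi_{\mathrm{w}}|^2=0$.
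This is the mean ergodic theorem, applied to the representation $\pi$ and to $\pi\otimes\bar\pi$ \cite{Dye65}.
\end{enumerate}
In particular, every coefficient on a WM group is asymptotically constant.
The following lemma is our substitute when $G_0$ is not WM.

\begin{lemma}
\label{lem:mixing}
Let $G$ be amenable with $G/G_0$ compact, and let $\psi$ be a coefficient on $H=G_0$.
Suppose that
\begin{equation}
\label{eq:conj}
\sup_{h\in H}|\psi(h^k)-\psi(h)|\to0\quad\text{as }k\to\id\text{ in }G.
\end{equation}
Then $\psi$ is asymptotically constant.
\end{lemma}
\begin{proof}
For any coefficient $\chi$ we have
\[
\|\chi_{\mathrm{ap}}\|_\infty=\lim_{l\to\infty}(\mean|\chi_{\mathrm{ap}}|^l)^{1/l}=\lim_{l\to\infty}(\mean|\chi|^l)^{1/l}\le\|\chi\|_\infty.
\]
The decomposition in (F2) commutes with automorphisms, so $\psi_{\mathrm{ap}}$ also satisfies \eqref{eq:conj}.
It is therefore enough to show that an almost periodic $\psi$ satisfying \eqref{eq:conj} is constant.

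Let $\rho$ be continuous and compactly supported on $G$, and define
\[
\Psi(x)=\int_H\rho(xh^{-1})\psi(h)\intd h\qquad(x\in G).
\]
For compact $C\subset G$, the measure of $\{h\in H:xh^{-1}\in C\}$ is bounded uniformly in $x$.
So $\Psi$ is bounded and continuous.
For $h_0\in H$ and $k\in G$, Lemma~\ref{lem:kernel}(1) gives
\[
\Psi(xh_0)=\int_H\rho(xh^{-1})\psi(hh_0)\intd h,\qquad
\Psi(xk)=\int_H\rho(xh^{-1}k)\psi(k^{-1}hk)\intd h.
\]
By the first formula, the right $H$-translates of $\Psi$ have compact closure $\mathcal{O}$.
By the second formula and \eqref{eq:conj}, $\Psi$ belongs to the closed invariant space of functions on which right translation by $G$ is norm-continuous.
This space contains $\mathcal{O}$.

Write $G=DH$ with $D$ compact.
The right $G$-translates of $\Psi$ lie in a continuous image of $D\times\mathcal{O}$, so $\Psi$ is almost periodic on $G$.
Hence $\Psi$ is constant on $H$.
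In other words $\int_H\rho(h^{-1})\psi(hh_0)\intd h$ does not depend on $h_0$.
As $\rho$ is arbitrary, $\psi$ is constant.
\end{proof}

\subsection{Triangle removal}
The triangle removal lemma \cite{RS78} states that for every $\delta>0$ there is $\eta'>0$ with the following property.
A tripartite graph with classes of size $R$ and fewer than $\eta'R^3$ triangles can be made triangle-free by deleting fewer than $\delta R^2/2$ edges.
We need it in probabilistic form.

\begin{lemma}
\label{lem:removal}
For every $\delta>0$ there is $\eta>0$ such that the following holds.
Let $Z_1,Z_2,Z_3$ be pairwise independent random variables with values in standard Borel spaces and with laws $\nu_1,\nu_2,\nu_3$.
Let $D$ be a random variable with values in $[0,1]$ and $\E D\ge\delta$, and write $\E(D\mid Z_i,Z_j)=D_{ij}(Z_i,Z_j)$.
Then
\[
\int D_{12}(z_1,z_2)D_{13}(z_1,z_3)D_{23}(z_2,z_3)\intd\nu_1(z_1)\intd\nu_2(z_2)\intd\nu_3(z_3)\ge\eta.
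\]
\end{lemma}
\begin{proof}
Using three auxiliary variables, independent of each other and of everything else, write $Z_i$ as a function of a variable $U_i$ that is uniform on $[0,1]$ and is determined by $Z_i$ and the $i$-th auxiliary variable.
The $U_i$ are pairwise independent and $\E(D\mid U_i,U_j)=\E(D\mid Z_i,Z_j)$.
By martingale convergence we may replace $U_i$ by $\lfloor 2^lU_i\rfloor$.
So we may assume that each $Z_i$ is uniform on a set of size $R$.

Join $z_i$ to $z_j$ when $D_{ij}(z_i,z_j)\ge\delta/6$.
For each of the three pairs, the event that $Z_i$ and $Z_j$ are not joined contributes at most $\delta/6$ to $\E D$.
Hence $(Z_1,Z_2,Z_3)$ is a triangle with probability at least $\delta/2$.
If fewer than $\delta R^2/2$ edges are deleted then, by pairwise independence, the probability that this triple uses a deleted edge is less than $\delta/2$.
So some triangle survives.
There are therefore at least $\eta'R^3$ triangles, and we can take $\eta=(\delta/6)^3\eta'$.
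\end{proof}

\section{Corner correlations}
\label{sec:corners}

In this section $H$ is a unimodular, amenable group and $\phi:H\to[0,1]$ is a large function.
Put
\[
f(u,v)=\phi(uv^{-1}),\qquad \phi_g(x)=\phi(x)\phi(gx)\phi(xg).
\]
Note that $\phi_g(uv^{-1})=f(u,v)f(gu,v)f(u,g^{-1}v)$.

A \define{window} is a set $W=F_ny\times F_{n'}z$ with $y,z\in H$, and its \define{size} is $\min(n,n')$.
Suppose we are given windows $W_N$ whose sizes tend to infinity, and write $\E_N$ for the average over $(u,v)\in W_N$.
As $N\to\infty$ we have
\begin{equation}
\label{eq:invariance}
\E_N\,\zeta(pu,qv)=\E_N\,\zeta(u,v)+o(1),
\end{equation}
uniformly over Borel functions $|\zeta|\le1$ and locally uniformly in $p,q\in H$.
In particular the laws $\Phi_N$ of $uv^{-1}$ form a Reiter sequence.

For a sequence $\xi=(\xi_N)$ of Borel functions $H\times H\to[-1,1]$ define
\begin{align*}
c_N[\xi](g)&=\E_N\,\xi_N(u,v)f(gu,v)f(u,g^{-1}v),\\
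\kappa_N[\xi](p,p',s)&=\E_N\,\xi_N(pu,sv)\xi_N(p'u,sv)\xi_N(pu,v)\xi_N(p'u,v).
\end{align*}
Only finitely many sequences $\xi$ occur in any argument.
We pass to a subsequence along which these functions converge weak$^*$ in $\lp^\infty(H)$ and $\lp^\infty(H^3)$, and we call the limits $c[\xi]$ and $\kappa[\xi]$.

For the constant sequence $f$ we have $c_N[f](g)=\int\phi_g\Phi_N$.
Fatou's lemma shows that $\limsup c_N[f]\ge c[f]$ almost everywhere.
Therefore
\begin{equation}
\label{eq:fatou}
\phi_g\text{ is large for almost every }g\text{ with }c[f](g)>0.
\end{equation}
Our aim is to bound $c[f]$ from below.
We first treat functions of product type.

\begin{lemma}
\label{lem:structured}
Suppose that $\xi_N(u,v)=\sum_{l=1}^La_{N,l}(u)b_{N,l}(v)$, where $L$ is fixed and the factors are uniformly bounded.
Then $c[\xi]$ agrees almost everywhere with a coefficient.
\end{lemma}
\begin{proof}
Replacing $v$ by $gv$ turns the contribution of a term $a(u)b(v)$ into
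\[
\E_N\,(af)(u,v)\,(bf)(gu,gv)+o(1).
\]
By polarization it suffices to consider a weak$^*$ limit $\psi$ of functions
\[
\psi_N(g)=\E_N\,\zeta_N(gu,gv)\overline{\zeta_N(u,v)}
\]
with $\zeta_N$ uniformly bounded.
By \eqref{eq:invariance},
\[
\psi_N(xy^{-1})=\E_N\,\zeta_N(xu,xv)\overline{\zeta_N(yu,yv)}+o(1).
\]
The main term is a positive semidefinite kernel in $(x,y)$, so (F1) applies to $\psi$.
\end{proof}

The \define{box norm} of a real function $\zeta$ on a product $W$ of two probability spaces is given by
\[
\|\zeta\|_{W}^4=\E\,\zeta(u,v)\zeta(u',v)\zeta(u,v')\zeta(u',v').
\]
It satisfies the triangle inequality.
Two applications of the Cauchy--Schwarz inequality show that
\begin{equation}
\label{eq:box}
|\E\,\zeta(u,v)a(u)b(v)|\le\|\zeta\|_W\qquad\text{whenever }|a|,|b|\le1.
\end{equation}
We measure a sequence $\xi$ by its box norms on smaller windows inside $W_N$:
\[
\|\xi\|_\square^4=\limsup_{n,n'\to\infty}\ \limsup_{N\to\infty}\ \E_N\|\xi_N\|^4_{F_nu\times F_{n'}v}.
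\]
Passing to a subsequence does not increase this quantity.

\begin{lemma}
\label{lem:kappa}
For almost every $(p,p')$, the function $\kappa[\xi](p,p',\cdot)$ agrees almost everywhere with a continuous, positive definite function.
Its mean $\mu(p,p')$ lies in $[0,1]$, and
\[
\limsup_{n\to\infty}\E_{p,p'\in F_n}\mu(p,p')\le\|\xi\|_\square^4.
\]
\end{lemma}
\begin{proof}
By \eqref{eq:invariance},
\begin{multline}
\label{eq:kappa}
\kappa_N[\xi](p,p',qq'^{-1})\\
=\E_N\,\xi_N(pu,qv)\xi_N(p'u,qv)\xi_N(pu,q'v)\xi_N(p'u,q'v)+o(1).
\end{multline}
The main term is a positive semidefinite kernel in $(q,q')$.
Integrate against $w(p,p')\rho(q)\overline{\rho(q')}$, where $w\ge0$ is integrable and $\rho$ runs through a countable dense subset of $\lp^1(H)$.
In the limit we find that the hypothesis of (F1) holds for almost every $(p,p')$.
By (F2) the mean lies in $[0,1]$.
For the last assertion, average \eqref{eq:kappa} over $p,p'\in F_n$ and $q,q'\in F_{n'}$, and let $N$, $n'$ and $n$ tend to infinity in this order.
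\end{proof}

The next lemma bounds $c[\xi]$ in terms of $\kappa[\xi]$.
It allows for an average over conjugates, which will be trivial in Section~\ref{sec:WM}.

\begin{lemma}
\label{lem:error}
Let $H$ be a closed, normal subgroup of a group $G$, and let $k$ be a random element of a compact subset of $G$.
Put
\[
\bar c[\xi](g)=\E_k\,c[\xi](g^k),\qquad \bar\kappa[\xi](p,p',s)=\E_k\,\kappa[\xi](p^k,p'^k,s^k).
\]
Then, for every Reiter sequence $\Theta$ in $H$ and all $n,n'$,
\[
\limsup_{M\to\infty}\int\bar c[\xi]^2\,\Theta_M\le\Big(\E_{p,p'\in F_n}\E_{q,q'\in F_{n'}}\bar\kappa[\xi](p,p',qq'^{-1})^2\Big)^{1/4}.
\]
\end{lemma}
\begin{proof}
We omit $\xi$ from the notation.
Define $\bar c_N$ and $\bar\kappa_N$ in the same way; they converge weak$^*$ to $\bar c$ and $\bar\kappa$.
Below, $p,p'$ range over $F_n$ and $q,q'$ over $F_{n'}$.

Fix $h\in H$.
Replacing $(u,v)$ by $(p^ku,q^kv)$ gives
\[
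\bar c_N(qhp^{-1})=\E_k\E_N\,\xi_N(p^ku,q^kv)\,f(q^kh^ku,q^kv)\,f(p^ku,p^k(h^k)^{-1}v)+o(1).
\]
The second factor does not depend on $p$, and the third does not depend on $q$.
Multiply this by the same identity for another index $N'$, with independent copies of $k,u,v$.
Apply \eqref{eq:box} in the variables $(p,q)$ with the other variables fixed.
By Jensen's inequality and \eqref{eq:kappa},
\[
\big|\E_{p,q}\,(\bar c_N\bar c_{N'})(qhp^{-1})\big|^4\le\E_{p,p',q,q'}\,(\bar\kappa_N\bar\kappa_{N'})(p,p',qq'^{-1})+o(1),
\]
where the error tends to zero as $\min(N,N')\to\infty$.

The laws of $qhp^{-1}$ and of $(p,p',qq'^{-1})$ are absolutely continuous.
We may therefore let $N'\to\infty$ and then $N\to\infty$, obtaining
\[
\E_{p,q}\,\bar c(qhp^{-1})^2\le\big(\E_{p,p',q,q'}\,\bar\kappa(p,p',qq'^{-1})^2\big)^{1/4}.
\]
This holds for every $h$.
Integrating against $\Theta_M(h)$ and using the Reiter property completes the proof.
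\end{proof}

It remains to choose the windows.
An \define{$L$-step function} consists of Borel maps $\alpha,\beta:H\to\{1,\dots,L\}$ and a real matrix $(\gamma_{ij})$.
We regard it as the function $\gamma(u,v)=\gamma_{\alpha(u)\beta(v)}$.

\begin{proposition}
\label{prop:regularity}
Suppose that $\int\phi\,\Theta_M\to\delta>0$ for some Reiter sequence $\Theta$.
There is $\eta>0$, depending only on $\delta$, with the following property.
For every $\epsilon>0$ there are $L\in\N$, windows $W_N$ with sizes tending to infinity, and $L$-step functions $\gamma_N$ with values in $[0,1]$ such that
\[
\|f-\gamma\|_\square\le\epsilon\qquad\text{and}\qquad\mean c[\gamma]\ge\eta.
\]
\end{proposition}

The mean exists by Lemma~\ref{lem:structured}.

\begin{proof}
Put $\tau=\min(\delta^2/4,\epsilon^8/3)$.
For a window $W$ and an $L$-step function $\gamma$ let
\[
\energy(W,\gamma)=\E_W(2f\gamma-\gamma^2),\qquad Q(W,\gamma)=\sum_ia_i^2+\sum_jb_j^2,
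\]
where $a_i$ and $b_j$ are the proportions of $W$ on which $\alpha(u)=i$ and $\beta(v)=j$.
Then $\energy\le1$ and $0\le Q\le2$.

\smallskip\noindent\textit{Step 1: the choice of windows.}
Let $e_L$ be the limit, as $s\to\infty$, of the supremum of $\energy(W,\gamma)$ over windows of size at least $s$ and $L$-step functions.
The Reiter property gives $\sup_x\E_{p,q\in F_n}\phi(pxq^{-1})\ge\delta$ for every $n$.
Taking $W=F_nx\times F_n$ and $\gamma=\delta$, we see that $\delta^2\le e_1\le e_2\le\dots\le1$.
Fix $L$ with $e_{2L}\le e_L+\tau$.

Define $\Lambda$ like $e_L$, with $\energy+\tau Q$ in place of $\energy$.
Choose windows $W_N$ with sizes tending to infinity, and $L$-step functions $\gamma_N$ with maps $\alpha_N,\beta_N$, along which $\energy+\tau Q$ tends to $\Lambda$.
We may take the entries of $\gamma_N$ to be the averages of $f$ over the cells $\{\alpha_N(u)=i,\ \beta_N(v)=j\}$ of $W_N$, and $0$ on null cells.
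Indeed, this choice maximizes $\energy$ and does not affect $Q$.

Pass to a subsequence along which the entries and the proportions converge, to $\gamma_{ij}$, $a_i$ and $b_j$ say.
Then $\energy(W_N,\gamma_N)$ tends to $\energy_0=\sum\gamma_{ij}^2a_ib_j$.
Since $\Lambda\ge e_L$, we have $\energy_0\ge e_L-2\tau$.
Consequently
\begin{equation}
\label{eq:dense}
\lim_N\E_Nf=\sum_{i,j}\gamma_{ij}a_ib_j\ge\energy_0\ge\delta^2/2.
\end{equation}
For fixed $n,n'$, \eqref{eq:invariance} also gives
\begin{equation}
\label{eq:energy}
\lim_N\E_N\,\energy(F_nu\times F_{n'}v,\gamma_N)=\energy_0.
\end{equation}

\smallskip\noindent\textit{Step 2: the box norm.}
Let $W$ be any window.
Freezing $u'$ and $v'$ in the definition of the box norm, we find Borel functions $|a|,|b|\le1$ such that
\[
\sigma=\E_W(f-\gamma_N)(u,v)a(u)b(v)\ge\|f-\gamma_N\|_W^4.
\]
Optimizing first $a$ and then $b$, we may assume that both take only the values $\pm1$.
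Then $\gamma_N+\sigma ab$ is a $2L$-step function, and its energy on $W$ is $\energy(W,\gamma_N)+\sigma^2$.
Hence
\[
\|f-\gamma_N\|_W^8\le e_{2L}-\energy(W,\gamma_N)+o(1)
\]
as the size of $W$ tends to infinity, uniformly in $N$.
Take $W=F_nu\times F_{n'}v$, apply $\E_N$, and use \eqref{eq:energy} and the Cauchy--Schwarz inequality.
We get $\|f-\gamma\|_\square^8\le e_{2L}-\energy_0\le3\tau\le\epsilon^8$.

\smallskip\noindent\textit{Step 3: equidistribution of the cells.}
Let $a_i^{N,n}(u)$ be the proportion of $F_nu$ on which $\alpha_N=i$, and define $b_j^{N,n}(v)$ similarly.
Put
\[
V_{N,n}=\sum_i\E_N(a_i^{N,n}(u)-a_i)^2+\sum_j\E_N(b_j^{N,n}(v)-b_j)^2.
\]
For fixed $n$ we have $\E_Na_i^{N,n}\to a_i$ and $\E_Nb_j^{N,n}\to b_j$.
Together with \eqref{eq:energy} this yields
\[
\E_N(\energy+\tau Q)(F_nu\times F_nv,\gamma_N)=\Lambda+\tau V_{N,n}+o(1)\qquad(N\to\infty).
\]
By the definition of $\Lambda$, the left side is at most $\Lambda+o(1)$ as $n\to\infty$, uniformly in $N$.
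Therefore
\begin{equation}
\label{eq:equi}
\lim_{n\to\infty}\limsup_{N\to\infty}V_{N,n}=0.
\end{equation}

\smallskip\noindent\textit{Step 4: positivity.}
For given $N$ and $n$ define
\[
X_i(u,v)=\E_{q\in F_n}\ind{\{\alpha_N(qu)=i\}}f(qu,qv),\qquad
Y_j(u,v)=\E_{q\in F_n}\ind{\{\beta_N(qv)=j\}}f(qu,qv).
\]
Replacing $(u,v)$ by $(q'u,qv)$ shows that
\[
c_N[\gamma](qq'^{-1})=\E_N\,\gamma_N(q'u,qv)f(qu,qv)f(q'u,q'v)+o(1).
\]
Averaging over $q,q'\in F_n$, we obtain
\begin{equation}
\label{eq:mean}
\mean c[\gamma]=\lim_{n\to\infty}\lim_{N\to\infty}\sum_{i,j}\gamma_{ij}\,\E_NX_iY_j.
\end{equation}

Choose $(u,v)\in W_N$ and $q\in F_n$ uniformly and independently, and set
\begin{gather*}
Z_1=\alpha_N(qu),\qquad Z_2=\beta_N(qv),\qquad D=f(qu,qv),\\
Z_3=(X_1,\dots,X_L,Y_1,\dots,Y_L)(u,v).
\end{gather*}
These variables take values in a fixed compact space.
Let $n\to\infty$, with $N=N(n)$ growing sufficiently fast, and pass to a subsequence along which their joint law converges weakly.
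We keep the same names for the limiting variables.

By \eqref{eq:invariance}, in the limit,
\[
\mathbb{P}(Z_1=i,Z_2=j)=a_ib_j,\qquad \E\,D\ind{\{Z_1=i,Z_2=j\}}=\gamma_{ij}a_ib_j.
\]
Before the limit, the conditional expectations of $\ind{\{Z_1=i\}}$ and $D\ind{\{Z_1=i\}}$ given $(u,v)$ are $a_i^{N,n}(u)$ and $X_i(u,v)$.
So by \eqref{eq:equi} the limiting variables satisfy
\[
\E\,\ind{\{Z_1=i\}}\theta(Z_3)=a_i\,\E\,\theta(Z_3),\qquad
\E\,D\ind{\{Z_1=i\}}\theta(Z_3)=\E\,X_i\theta(Z_3)
\]
for every continuous $\theta$.
The same holds for $Z_2$, with $b_j$ and $Y_j$.

Thus $Z_1,Z_2,Z_3$ are pairwise independent, and the three conditional expectations in Lemma~\ref{lem:removal} are $\gamma_{ij}$, $X_i/a_i$ and $Y_j/b_j$.
If $a_i=0$ then $X_i=0$ almost surely, and similarly for $b_j$.
The integral in that lemma is therefore $\sum\gamma_{ij}\E X_iY_j$, which equals $\mean c[\gamma]$ by \eqref{eq:mean}.
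By \eqref{eq:dense} we have $\E D\ge\delta^2/2$, so the lemma gives a lower bound depending only on $\delta$.
\end{proof}

\section{Large sets in WM groups}
\label{sec:WM}

We build finite products sets by the induction used in \cite{BCRZ}, which we state for functions.

\begin{lemma}
\label{lem:induction}
Let $\mathscr{C}$ be a class of functions $H\to[0,1]$.
Suppose that for every $\phi\in\mathscr{C}$ and every compact $C\subset H$ there is $g\notin C$ with $\phi(g)>0$ and $\phi_g\in\mathscr{C}$.
Then, for every $\phi\in\mathscr{C}$, the set $\{\phi>0\}$ contains a two-sided finite products set.
\end{lemma}
\begin{proof}
Let $C_n$ be an increasing sequence of compact sets whose interiors cover $H$.
Put $\phi^{(0)}=\phi$.
Choose successively $g_n\notin C_n$ such that $\phi^{(n-1)}(g_n)>0$ and $\phi^{(n)}=(\phi^{(n-1)})_{g_n}$ belongs to $\mathscr{C}$.
By induction, $\phi^{(n)}(x)>0$ implies $\phi(\inc_\alpha x\dec_\beta)>0$ for all disjoint $\alpha,\beta\subset\{1,\dots,n\}$.
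Every element of $\fp(g_n)$ has this form for some $n\ge0$, with $x=g_{n+1}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:WM}]
We apply Lemma~\ref{lem:induction} with $H=G$ to the class of all large Borel functions.
Let $\phi$ be one of them, with $\int\phi\,\Theta_M\to\delta>0$.
Take $\eta$ from Proposition~\ref{prop:regularity} and fix $\epsilon>0$ with $\sqrt\epsilon<\eta\delta$.
Let $W_N$ and $\gamma$ be given by the proposition, and put $\xi=f-\gamma$.

Since $H$ is WM, the functions $\kappa[\xi](p,p',\cdot)$ of Lemma~\ref{lem:kappa} are asymptotically constant.
Apply Lemma~\ref{lem:error} with $k=\id$, and let $n'\to\infty$ and then $n\to\infty$.
By dominated convergence, and because $\mu^2\le\mu$,
\[
\limsup_M\int c[\xi]^2\,\Theta_M\le\limsup_n\big(\E_{p,p'\in F_n}\mu(p,p')^2\big)^{1/4}\le\epsilon.
\]
By Lemma~\ref{lem:structured}, $c[\gamma]$ is also asymptotically constant, and its mean is at least $\eta$.
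As $c[f]=c[\gamma]+c[\xi]$, the Cauchy--Schwarz inequality gives
\[
\liminf_M\int\phi\,c[f]\,\Theta_M\ge\eta\delta-\sqrt\epsilon>0.
\]
So the set where $\phi\,c[f]>0$ has positive measure outside every compact set.
By \eqref{eq:fatou}, $\phi_g$ is large for almost every $g$ in this set.
Lemma~\ref{lem:induction} therefore applies, and we use it for the indicator function of the given set.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:WMbyCompact}]
By Lemma~\ref{lem:kernel}, the closed subgroup $H=G_0$ is cocompact and WM.
It is also amenable and non-compact.
If $E\subset G$ is large, Lemma~\ref{lem:coset} gives $t$ such that $t^{-1}E\cap H$ is large in $H$.
Now apply Theorem~\ref{thm:WM} in $H$.
\end{proof}

\section{Substantial sets in groups with cocompact von Neumann kernel}
\label{sec:cocompact}

In this section $G$ is a non-compact, amenable group with $G/G_0$ compact, and $H=G_0$.
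Let $\mathscr{U}$ be the class of restrictions to $H$ of functions $G\to[0,1]$ that are both left and right uniformly continuous.
Uniform continuity is preserved by products and by translations on either side.
Hence $\phi_g\in\mathscr{U}$ whenever $\phi\in\mathscr{U}$ and $g\in H$.

\begin{proposition}
\label{prop:recurrence}
Let $\phi\in\mathscr{U}$ be large in $H$, and let $C\subset H$ be compact.
Then there is $g\in H\setminus C$ such that $\phi(g)>0$ and $\phi_g$ is large in $H$.
\end{proposition}
\begin{proof}
Let $\Theta$ be a Reiter sequence in $H$ with $\int\phi\,\Theta_M\to\delta>0$.
Take $\eta$ from Proposition~\ref{prop:regularity}, and fix $\epsilon>0$ so small that
\begin{equation}
\label{eq:epsilon}
(\eta-3\epsilon)\delta-\sqrt{2\epsilon}-\epsilon>0.
\end{equation}
Let $W_N$ and $\gamma$ be given by the proposition, applied in $H$.
We will smooth the decomposition $f=\gamma+(f-\gamma)$ and then average it over conjugates, so that Lemma~\ref{lem:mixing} applies to both parts.

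\smallskip\noindent\textit{Step 1: smoothing.}
Choose a compact neighborhood $V$ of the identity in $H$ such that
\begin{equation}
\label{eq:uc}
|f(au,bv)-f(u,v)|\le\epsilon\qquad(a,b\in V,\ u,v\in H).
\end{equation}
Write $S\zeta(u,v)=\E_{a,b\in V}\zeta(au,bv)$ and put $\xi=S(f-\gamma)$.
Since $|f-Sf|\le\epsilon$, we have
\begin{equation}
\label{eq:split}
c[f]\ge c[S\gamma]+c[\xi]-\epsilon
\end{equation}
almost everywhere.

By Lemma~\ref{lem:structured}, $c[S\gamma]$ is a coefficient.
For $a,b\in V$, replacing $(u,v)$ by $(au,bv)$ gives
\[
c_N[\gamma](bga^{-1})=\E_N\,\gamma_N(au,bv)f(bgu,bv)f(au,ag^{-1}v)+o(1).
\]
By \eqref{eq:uc} it follows that $c[S\gamma](g)\ge\E_{a,b\in V}c[\gamma](bga^{-1})-2\epsilon$ almost everywhere.
Therefore
\begin{equation}
\label{eq:smoothmean}
\mean c[S\gamma]\ge\eta-2\epsilon.
\end{equation}

Next, $\|\xi\|_\square\le\|f-\gamma\|_\square\le\epsilon$.
This follows from the triangle inequality, because replacing $F_n$ and $F_{n'}$ by $aF_n$ and $bF_{n'}$ changes the fourth power of a box norm by $o(1)$ as $n,n'\to\infty$, uniformly in $a,b\in V$.

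Let $\omega(a)=\haar(Va\mathbin{\triangle}V)/\haar(V)$, which tends to $0$ as $a\to\id$.
We have $|\xi_N(au,bv)-\xi_N(u,v)|\le\omega(a)+\omega(b)$.
Hence the functions $\kappa_N[\xi]$ are equicontinuous.
So they converge locally uniformly to a continuous version $\kappa$ of $\kappa[\xi]$, which satisfies
\begin{equation}
\label{eq:kappacont}
|\kappa(ap,a'p',s)-\kappa(p,p',s)|\le2\omega(a)+2\omega(a').
\end{equation}
By Lemma~\ref{lem:kappa} and continuity, $\kappa(p,p',\cdot)$ is positive definite for every $(p,p')$.
By \eqref{eq:kappacont}, its mean $\mu(p,p')$ is continuous in $(p,p')$.
Using Lemma~\ref{lem:kappa} again, fix $n$ with $\E_{p,p'\in F_n}\mu(p,p')\le2\epsilon^4$.

\smallskip\noindent\textit{Step 2: averaging over conjugates.}
Let $k$ be uniformly distributed in a compact neighborhood of the identity in $G$.
We take this neighborhood so small that $|\phi(g^k)-\phi(g)|\le\epsilon$ for all $g\in H$, and that $\bar\mu(p,p')=\E_k\mu(p^k,p'^k)$ satisfies
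\[
\E_{p,p'\in F_n}\bar\mu(p,p')\le3\epsilon^4.
\]
We use the notation of Lemma~\ref{lem:error}.
Observe that, as $l\to\id$ in $G$, the law of $kl$ tends to the law of $k$ in total variation.

The function $\bar c[S\gamma]$ is a coefficient, and $\bar c[S\gamma](g^l)=\E_kc[S\gamma](g^{kl})$.
By the observation it satisfies \eqref{eq:conj}.
So it is asymptotically constant by Lemma~\ref{lem:mixing}.
Conjugation preserves Reiter sequences, so its mean is at least $\eta-2\epsilon$ by \eqref{eq:smoothmean}.

For fixed $p,p'$, the function $\bar\kappa[\xi](p,p',\cdot)$ is continuous and positive definite, with mean $\bar\mu(p,p')$.
It also satisfies \eqref{eq:conj}.
Indeed,
\[
\bar\kappa[\xi](p,p',s^l)=\E_k\,\kappa(p^k,p'^k,s^{kl}).
\]
As $l\to\id$, the elements $p^{kl}(p^k)^{-1}$ and $p'^{kl}(p'^k)^{-1}$ tend to the identity uniformly in $k$.
By \eqref{eq:kappacont} we may therefore replace $p^k,p'^k$ by $p^{kl},p'^{kl}$, and by the observation we may then replace $kl$ by $k$.
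Both errors are $o(1)$ uniformly in $s$.
So this function, too, is asymptotically constant.
Letting $n'\to\infty$ in Lemma~\ref{lem:error} gives
\[
\limsup_M\int\bar c[\xi]^2\,\Theta_M\le\big(\E_{p,p'\in F_n}\bar\mu(p,p')^2\big)^{1/4}\le2\epsilon.
\]

\smallskip\noindent\textit{Step 3: conclusion.}
Averaging \eqref{eq:split} over conjugates and using Step~2, we obtain
\[
\liminf_M\int\phi\,\bar c[f]\,\Theta_M\ge(\eta-3\epsilon)\delta-\sqrt{2\epsilon}.
\]
Since $0\le c[f]\le1$, we have $\E_k(\phi\,c[f])(g^k)\ge\phi(g)\bar c[f](g)-\epsilon$ almost everywhere.
By \eqref{eq:epsilon}, the function $g\mapsto\E_k(\phi\,c[f])(g^k)$ therefore cannot vanish almost everywhere outside a compact set.
As $k$ ranges over a compact set, neither can $\phi\,c[f]$.
The proposition now follows from \eqref{eq:fatou}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cocompact}]
Suppose the given set contains $UEU$, with $E$ large.
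Choose a symmetric, relatively compact, open neighborhood $O$ of the identity with $O^2\subset U$, and put
\[
\zeta(x)=\E_{a,b\in O}\ind{OEO}(axb).
\]
This function is left and right uniformly continuous on $G$.
It equals $1$ on $E$ and vanishes outside $UEU$.
By Lemma~\ref{lem:coset} there is $t\in G$ such that the function $\phi(h)=\zeta(th)$, which belongs to $\mathscr{U}$, is large in $H$.
By Proposition~\ref{prop:recurrence}, the large members of $\mathscr{U}$ satisfy the hypothesis of Lemma~\ref{lem:induction}.
Hence $\{\phi>0\}$ contains some $\fp(g_n)$, and then $t\fp(g_n)\subset UEU$.
\end{proof}

\section{Large sets in groups that are not WM-by-compact}
\label{sec:straus}

As in Straus's example and in \cite[Section~5]{BCRZ}, we delete the tails of a sequence of increasingly sparse sets.
Here these sets come from almost periodic functions on a cocompact subgroup, which need not extend to almost periodic functions on $G$.
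The first lemma explains why decreasing products nevertheless detect them.

\begin{lemma}
\label{lem:hit}
Let $H$ be a closed, normal, cocompact subgroup of $G$, and let $\iota$ be a homomorphism from $H$ to a compact group.
Let $V$ be a neighborhood of the identity in that group, let $U$ be an open neighborhood of the identity in $G$, and let $C\subset G$ be compact.
Then every decreasing finite products set in $G$ meets $\iota^{-1}(V)U\setminus C$.
\end{lemma}
\begin{proof}
Consider $\fpd(g_n)$.
After passing to a subsequence of $g_n$, we may assume that $\dec_\alpha\to\infty$ as $\max\alpha\to\infty$.
Choose $n_1<n_2<\cdots$ such that the images of $g_{n_j}\cdots g_1$ converge in $G/H$, and put $y_j=g_{n_{j+1}}\cdots g_{n_j+1}$.
Then $\fpd(y_j)\subset\fpd(g_n)$ and $y_j\to\infty$, while the images of $y_j$ in $G/H$ tend to the identity.
The quotient map is open, so $y_j=h_ju_j$ with $h_j\in H$ and $u_j\to\id$.

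We choose $j_1<j_2<\cdots$ such that
\begin{equation}
\label{eq:products}
y_{j_s}\cdots y_{j_{r+1}}\in h_{j_s}\cdots h_{j_{r+1}}U\setminus C\qquad(0\le r<s).
\end{equation}
Suppose $j_1,\dots,j_s$ have been chosen.
For $0\le r\le s$ let $w=y_{j_s}\cdots y_{j_{r+1}}$, which is the identity if $r=s$.
It lies in the open set $h_{j_s}\cdots h_{j_{r+1}}U$, and so does $u_jw$ for all large $j$.
Also $y_jw\notin C$ for all large $j$.
So any sufficiently large $j$ can serve as $j_{s+1}$.

By compactness there are $r<s$ with $\iota(h_{j_s}\cdots h_{j_1})\iota(h_{j_r}\cdots h_{j_1})^{-1}\in V$.
The corresponding product in \eqref{eq:products} is the required element.
\end{proof}

\begin{lemma}
\label{lem:sparse}
Let $H$ be a closed, normal, cocompact subgroup of $G$ such that $H/H_0$ is not compact, and let $\iota:H\to\bar H$ be its Bohr compactification.
Let $K\subset G$ be open and relatively compact, and let $\epsilon>0$.
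Then there is a neighborhood $V$ of the identity in $\bar H$ such that $\iota^{-1}(V)K$ has upper density at most $\epsilon$ along every two-sided \folner{} sequence in $G$.
\end{lemma}
\begin{proof}
Write $G=HD$ with $D$ compact, and put $C=H\cap\overline{K}D^{-1}$.
We claim that $\iota(C)$ is null in $\bar H$.
Otherwise $\iota(CC^{-1})$ is a neighborhood of the identity, and finitely many of its translates by the dense subgroup $\iota(H)$ cover $\bar H$.
Since $\ker\iota=H_0$, this makes $H/H_0$ compact, a contradiction.

There are therefore a neighborhood $V$ and a continuous function $\theta:\bar H\to[0,1]$ such that $\theta=1$ on $V\iota(C)$ and $\int\theta<\epsilon$.
By uniform continuity of $\theta$ and density of $\iota(H)$, there are $h_1,\dots,h_R\in H$ with
\[
\frac1R\sum_{r=1}^R\theta(\iota(h_r)z)\le\epsilon\qquad\text{for all }z\in\bar H.
\]
Let $x=hd$ with $h\in H$ and $d\in D$.
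If $h_rx\in\iota^{-1}(V)K$, then $h_rh\in\iota^{-1}(V)C$, so $\theta(\iota(h_r)\iota(h))=1$.
Thus, for every $x\in G$, at most $\epsilon R$ of the points $h_rx$ lie in $\iota^{-1}(V)K$.
Averaging over $x$ in a \folner{} sequence gives the result.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:straus}]
Take $H$ from Lemma~\ref{lem:kernel}(3), with Bohr compactification $\iota$.
Let $K_n$ be an increasing sequence of relatively compact, open sets covering $G$.
By Lemma~\ref{lem:sparse} there are neighborhoods $V_n$ such that the open set $B_n=\iota^{-1}(V_n)K_n$ has upper density at most $2^{-n-2}\epsilon$ along both $\Phi$ and $\Phi^{-1}$.
Then $B_n\cup B_n^{-1}$ has relative measure at most $2^{-n}\epsilon$ in all but finitely many of the sets $\Phi_N$.
Let $C_n$ be a symmetric compact set containing these exceptional $\Phi_N$, and define
\[
E=G\setminus\bigcup_n\big((B_n\cup B_n^{-1})\setminus C_n\big).
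\]
This set is closed and symmetric, and $\haar(E\cap\Phi_N)\ge(1-\epsilon)\haar(\Phi_N)$ for every $N$.

Suppose that $t\fpd(g_j)\subset EC$ with $C$ compact.
Fix a relatively compact, open neighborhood $U$ of the identity, and choose $n$ with $tUC^{-1}\subset K_n$.
Apply Lemma~\ref{lem:hit} to the homomorphism $h\mapsto\iota(tht^{-1})$.
We obtain $w\in\fpd(g_j)$ such that
\[
tw\in\iota^{-1}(V_n)\,tU\qquad\text{and}\qquad tw\notin C_nC.
\]
Write $tw=ec$ with $e\in E$ and $c\in C$.
Then $e\in B_n\setminus C_n$, contrary to the definition of $E$.

Finally, $CE=(EC^{-1})^{-1}$, and inversion exchanges shifts of increasing and of decreasing finite products sets.
This gives the statement about $CE$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:classification}]
The four cases are exclusive and exhaustive.
In view of Lemma~\ref{lem:kernel}(2), the positive statements in the first three are Theorems~\ref{thm:WM}, \ref{thm:WMbyCompact} and~\ref{thm:cocompact}.
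The closed sets in the third case come from Theorem~\ref{thm:straus}.

In the second and third cases, take a non-empty, open subset of $G/G_0$ whose closure omits the identity.
Its preimage in $G$ is substantial and large, since finitely many translates of the preimage of any non-empty, open set cover $G$.
By Lemma~\ref{lem:hit}, with $H=G_0$ and $\iota$ trivial, it contains no decreasing finite products set.
So the shift cannot be omitted.

In the fourth case, \cite[Theorem~1.11 and Example~2.23]{BCRZ} provide sets $E$ of density arbitrarily close to $1$ such that no set $CEC$, with $C$ compact, contains an increasing finite products set.
If $U$ is a relatively compact, open neighborhood of the identity, then $UEU$ is substantial and contains no shift of one.
\end{proof}

We end with a question that our method does not reach.
The members of $\fp(g_n)$ are the products whose indices first increase and then decrease.
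We do not know whether a large subset of an amenable WM group must contain the products of distinct terms of some sequence taken in every order, even when the group is countable.

\end{document}
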